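\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{fact}{Fact}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\W}{\mathbb W}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\B}{\mathcal B}
\newcommand{\X}{\mathcal X}
\newcommand{\TT}{\mathcal T}
\newcommand{\rr}{\mathbf r}
\newcommand{\ee}{\mathbf e}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Stable functional CLT along arbitrary sequences]{Stable functional CLT for deterministic systems along arbitrary sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an aperiodic probability preserving transformation can simulate stable L\'evy motions even when its orbits are observed only along a prescribed sequence of times. More precisely:

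- for every $0<\alpha<2$, every $\alpha$-stable L\'evy motion $\W$, skewed or not, and every sequence of distinct times, some function has a partial sum process along these times which converges in distribution to $\W$, with the classical normalization and centering;

- for $\alpha=2$ this is false: every rigid ergodic system has a sequence of times along which no non-zero function has sums of order $\sqrt n$;

- a non-zero self-similar process of index $H$ can be simulated by every aperiodic system along every sequence if and only if $H>1/2$ and its increments are exchangeable.
\end{abstract}

\maketitle

\section{Introduction}

Burton and Denker \cite{BD} discovered that every aperiodic probability preserving system, however deterministic, carries a function which satisfies the central limit theorem. Thouvenot and Weiss \cite{TW} proved that any other law can take the place of the normal law.

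The corresponding problem for processes is to decide which of them can be \textbf{simulated}, that is, obtained as the distributional limit of the rescaled partial sum process of a function. Lacey \cite{La} obtained convergence of finite dimensional distributions to certain self-similar processes with a spectral representation. Voln\'y \cite{Vo} simulated Brownian motion, and an almost sure version of this was recently proved in \cite{KV26}. Our starting point is the main theorem of Kosloff and Voln\'y \cite{KV25}: an ergodic aperiodic system simulates all $\alpha$-stable L\'evy motions with $\alpha<1$, and the symmetric ones with $1\le\alpha<2$. Chandgotia, Kosloff and Sanadhya \cite{CKS} showed how to remove ergodicity for invertible systems.

These results concern sums over consecutive times. An i.i.d.\ sequence, however, obeys the same limit theorem along the squares, the primes, or any other sequence $r_1,r_2,\ldots$ of distinct times. Can a deterministic system imitate this as well? The closest result we know of is due to Durand and Schneider \cite{DS}, who found Gaussian limits for irrational rotations along certain sequences of asymptotically linear growth.

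There are two difficulties. For $\alpha\geq1$ the construction in \cite{KV25} depends on the telescoping of coboundaries, which is lost along a general sequence. Moreover, $T^{r_k}$ may converge to the identity. In that case $\frac1n\sum_{k\le n}f\circ T^{r_k}\to f$ for every $f\in L^1$, so no integrable function can work when $\alpha>1$. Nevertheless we prove the following.
\begin{itemize}
\item The theorem of \cite{KV25} holds for all $\alpha\in(0,2)$ and every skewness, along every sequence of distinct times, and without ergodicity or invertibility.
\item This range of $\alpha$ is optimal. In fact we determine all self-similar processes for which such a theorem holds.
\end{itemize}

\subsection{Definitions and statement of the theorems}

A \textbf{system} $(\X,\B,m,T)$ is a measure preserving map $T$ of a standard probability space. It is \textbf{aperiodic} if almost no point is periodic. It is \textbf{rigid} if there are integers $q_k\uparrow\infty$ with $\|g\circ T^{q_k}-g\|_2\to0$ for all $g\in L^2(m)$. Irrational rotations are aperiodic, ergodic and rigid.

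A \textbf{sampling sequence} is a sequence $\rr=(r_k)_{k\ge1}$ of distinct non-negative integers. For $f:\X\to\R$ put
\[
S_n^{\rr}(f):=\sum_{k=1}^n f\circ T^{r_k}.
\]
The choice $r_k=k-1$ gives the usual Birkhoff sums.

Let $0<\alpha<2$, $\sigma>0$ and $\beta\in[-1,1]$. An $S_\alpha(\sigma,\beta,0)$ \textbf{L\'evy motion} is a L\'evy process $\W$ with
\[
\E e^{\ii\theta\W(t)}=\begin{cases}
\exp\left(-t\sigma^\alpha|\theta|^\alpha\left(1-\ii\beta\,\mathrm{sign}(\theta)\tan\frac{\pi\alpha}2\right)\right),&\alpha\ne1,\\
\exp\left(-t\sigma|\theta|\left(1+\ii\beta\frac2\pi\,\mathrm{sign}(\theta)\ln|\theta|\right)\right),&\alpha=1.
\end{cases}
\]
The spaces $D[0,1]$ and $D[0,\infty)$ of c\`adl\`ag functions carry the Skorohod $J_1$ topology, and $\Rightarrow$ denotes convergence in distribution.

\begin{theorem}\label{thm:stable}
Let $(\X,\B,m,T)$ be aperiodic and let $\mathcal R$ be a countable family of sampling sequences. Let $\W$ be an $S_\alpha(\sigma,\beta,0)$ L\'evy motion, where $0<\alpha<2$, $\sigma>0$ and $\beta\in[-1,1]$. There is a measurable $f:\X\to\R$ such that for every $\rr\in\mathcal R$,
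\[
\frac{S^{\rr}_{[nt]}(f)-[nt]b_n}{n^{1/\alpha}}\Rightarrow\W(t)\quad\text{in }D[0,1].
\]
Here $b_n=0$ if $\alpha\ne1$, and $b_n=\frac2\pi\sigma\beta\ln n$ if $\alpha=1$.
\end{theorem}

The centering vanishes unless $\alpha=1$ and $\beta\neq0$. In that case it is unavoidable, because $\W$ is not self-similar. Theorem \ref{thm:stable} is a special case of Theorem \ref{thm:general} below, which allows normalizations growing only slightly faster than $\sqrt n$. At $\sqrt n$ itself, even the ordinary central limit theorem can be impossible.

\begin{theorem}\label{thm:gauss}
$ $
\begin{itemize}
\item[(a)] There is an increasing sampling sequence $\rr$ such that, for every ergodic system and every measurable $f$, tightness of $\left(S_n^{\rr}(f)/\sqrt n\right)_{n\geq1}$ implies $f\in L^2(m)$.
\item[(b)] For every rigid ergodic system there is an increasing sampling sequence $\rr$ such that $\left(S_n^{\rr}(f)/\sqrt n\right)_{n\ge1}$ is tight only if $f=0$ almost everywhere.
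\end{itemize}
\end{theorem}

Let $H>0$. A process $\W$ with paths in $D[0,\infty)$ is \textbf{$H$-self-similar} if $\W(c\,\cdot)$ and $c^H\W$ have the same law for all $c>0$. A system \textbf{simulates $\W$ along $\rr$} if $n^{-H}S^{\rr}_{[nt]}(f)\Rightarrow\W(t)$ in $D[0,1]$ for some measurable $f$.

\begin{theorem}\label{thm:class}
Let $\W$ be $H$-self-similar and not identically zero. The following are equivalent.
\begin{itemize}
\item[(i)] Every aperiodic system simulates $\W$ along every sampling sequence.
\item[(ii)] Some irrational rotation simulates $\W$ along every increasing sampling sequence.
\item[(iii)] $H>1/2$ and the sequence $\left(\W(k)-\W(k-1)\right)_{k\ge1}$ is exchangeable.
\end{itemize}
\end{theorem}

\subsection*{Notation}
We write $[t]$ for the integer part of $t$, $|A|$ for the cardinality of a set $A$, and $\ee(t)=e^{2\pi\ii t}$. The relation $u\lesssim v$ means $u\le Cv$ with an absolute constant $C$. The external results labelled as Facts are stated in the Appendix.

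\section{Construction of the function}

\subsection{Target distributions}\label{sub:target}

Let $(\xi_k)_{k\ge1}$ be an exchangeable sequence of real random variables. Let $a_n>0$ and $b_n\in\R$ satisfy
\begin{equation}\label{eq:norm}
\frac{\sqrt n\,(1+|b_n|)}{a_n}\xrightarrow[n\to\infty]{}0.
\end{equation}
Assume that for some process $\W$ which is continuous in probability,
\begin{equation}\label{eq:target}
V_n(t):=\frac1{a_n}\sum_{k=1}^{[nt]}(\xi_k-b_n)\Rightarrow\W(t)\quad\text{in }D[0,\infty).
\end{equation}

\begin{theorem}\label{thm:general}
Assume \eqref{eq:norm} and \eqref{eq:target}. For every aperiodic system and every countable family $\mathcal R$ of sampling sequences, there is a measurable $f$ such that for all $\rr\in\mathcal R$,
\[
\frac{S^{\rr}_{[nt]}(f)-[nt]b_n}{a_n}\Rightarrow\W(t)\quad\text{in }D[0,1].
\]
\end{theorem}

\begin{proof}[Deduction of Theorem \ref{thm:stable}]
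Take $\xi_k=\W(k)-\W(k-1)$ and $a_n=n^{1/\alpha}$. Then \eqref{eq:norm} holds because $\alpha<2$. The characteristic functions show that $V_n$ has the law of $\left(\W([nt]/n)\right)_{t\ge0}$, which converges to $\W$ by Fact \ref{fact:comp}.
\end{proof}

Two other targets are worth noting. With $\xi_k=\xi_1$ for all $k$, $a_n=n$ and $b_n=0$, we see that every law on $\R$ is the limit of $S_n^{\rr}(f)/n$ for some $f$. This extends the theorem of Thouvenot and Weiss to arbitrary sampling sequences.

Secondly, let the $\xi_k$ be i.i.d.\ and symmetric, with $\ell(x)=\E\xi_1^21_{[|\xi_1|\le x]}$ slowly varying and unbounded. Then \eqref{eq:target} holds with $b_n=0$, $a_n^2\sim n\ell(a_n)$ and a Brownian limit, by the classical description of the normal domain of attraction and \cite[Theorem 16.14]{Ka}. Since $\ell$ can grow arbitrarily slowly, Theorem \ref{thm:gauss}(b) becomes false for aperiodic systems if $\sqrt n$ is multiplied by any factor tending to infinity.

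\subsection{The building blocks}\label{sub:blocks}

Until the end of Section \ref{sec:general}, we fix the target and an aperiodic system. Define the continuous function
\[
\Psi(u,z):=z_1\max\left(-z_2,\min(u,z_2)\right)+z_3,\qquad u\in\R,\ z\in\R^3.
\]
Let $h:\X\to\R$ be measurable and let $Z=(Z_y)_{y\ge0}$ be a stationary $\R^3$-valued process. The \textbf{perturbation} of $h$ by $Z$ is the process
\[
h[Z]_y:=\Psi\left(h\circ T^y,Z_y\right),\qquad y\ge0.
\]
It is defined on the product of $\X$ with the probability space of $Z$, so that $Z$ is independent of the point of $\X$.

We use the following processes $Z$. Fix integers $q\ge2$ and $L\ge1$, and a number $K>0$. Let $(\iota_j)_{j\ge0}$ be i.i.d.\ $\{0,1\}$-valued variables of mean $1/q$, and let $\rho$ be uniform on $\{0,\ldots,L-1\}$. Take $\iota$, $\rho$ and $\xi$ independent, and set
\[
\chi_y:=\iota_{[(y+\rho)/L]},\qquad Y_y:=\sum_{k=1}^q\xi_{qy+k},\qquad
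Z^{q,L,K}_y:=\left(1-q\chi_y,\ K,\ \chi_yY_y\right).
\]
This process is stationary. Thus time is cut into blocks of length $L$, and each block is marked with probability $1/q$. On unmarked blocks $h$ is only truncated. On marked blocks the truncated function is multiplied by $1-q$, and $q$ steps of the target are added at each site.

The next lemma moves perturbations back into $\X$. It is an approximate version, for stationary processes, of the copying lemma of Kosloff and Voln\'y \cite[Proposition 2]{KV22}.

\begin{lemma}\label{lem:copy}
For every $h$ and every stationary $Z$ there are measurable $h_p:\X\to\R$ such that, as $p\to\infty$, the finite dimensional distributions of $(h\circ T^y,h_p\circ T^y)_{y\ge0}$ converge to those of $(h\circ T^y,h[Z]_y)_{y\ge0}$.
\end{lemma}

\begin{proof}
Choose finitely valued measurable maps $g_p:\X\to\R$ and $\pi_p:\R^3\to\R^3$ which converge pointwise to $h$ and to the identity. Fix $p$ and put $R=p^2$. By Fact \ref{fact:rokhlin} there is a set $B$ such that the sets $T^{-k}B$, $0\le k<R$, are disjoint and have total measure at least $1-1/p$.

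Let $C$ range over the atoms of the partition generated by $g_p\circ T^y$, $0\le y\le p$. The measures $E\mapsto m(C\cap T^{-k}E)$ on $B$, $0\le k<R$, are finite in number and non-atomic. By Fact \ref{fact:lyapunov} there is a map $\omega=(\omega_0,\ldots,\omega_{R-1})$ on $B$ whose distribution under each of these measures is proportional to the law of $(\pi_p(Z_y))_{0\le y<R}$.

Put $z_p=\omega_{R-1-k}\circ T^k$ on $T^{-k}B$, and $z_p=0$ off the tower. If $p\le k<R$ and $x\in T^{-k}B$, then
\[
z_p(T^yx)=\omega_{R-1-k+y}(T^kx),\qquad 0\le y\le p.
\]
Hence, conditionally on $C\cap T^{-k}B$, the vector $(z_p\circ T^y)_{y\le p}$ has the law of $(\pi_p(Z_y))_{y\le p}$. It follows that the laws of
\[
(g_p\circ T^y,z_p\circ T^y)_{y\le p}\quad\text{and}\quad(g_p\circ T^y,\pi_p(Z_y))_{y\le p}
\]
differ by at most $2/p$ on every set. Therefore the finite dimensional distributions of $(h\circ T^y,z_p\circ T^y)_y$ converge to those of $(h\circ T^y,Z_y)_y$. As $\Psi$ is continuous, we can take $h_p=\Psi(h,z_p)$.
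\end{proof}

\subsection{Strategy of the proofs}

The function in Theorem \ref{thm:general} is the limit of successive perturbations, each copied into $\X$ by Lemma \ref{lem:copy}. Short sums are unlikely to notice a perturbation. In long sums the centered factor $1-q\chi_y$ reduces the contribution of the old function to order $\sqrt n$, along every sampling sequence, and only the target remains. Sums of intermediate length are not controlled. We therefore choose $L$ at random among many widely separated values, so that any given length is intermediate only with small probability.

For Theorem \ref{thm:gauss} we show that this error of order $\sqrt n$ cannot be avoided. We construct convolutions with $\pm1$ kernels which do not concentrate any locally bounded amount of $\ell^2$ mass on a small set. We then encode these kernels in a sampling sequence, so that bounds in probability on the sums become bounds on averages of $f^2$.

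\section{Proof of Theorem \ref{thm:general}}\label{sec:general}

Equip $D[0,1]$ with the Skorohod metric, which is bounded by the uniform metric. For random elements $A,A'$ of $D[0,1]$ put
\[
\mathrm d(A,A'):=\sup_\phi\left|\E\phi(A)-\E\phi(A')\right|,
\]
where $\phi$ ranges over the $1$-Lipschitz functions with values in $[0,1]$. This distance metrizes convergence in distribution. List $\mathcal R$ as $\rr^1,\rr^2,\ldots$, with repetitions allowed. For a process $F=(F_y)_{y\ge0}$ define
\[
\W_n^{\rr}(F)(t):=\frac1{a_n}\sum_{k=1}^{[nt]}(F_{r_k}-b_n),\qquad
\Delta_n(F):=\sum_{l=1}^\infty2^{-l}\,\mathrm d\left(\W_n^{\rr^l}(F),\W\right).
\]
A function $h$ is identified with the process $(h\circ T^y)_{y\geq 0}$. We have to find $f$ with $\Delta_n(f)\to0$. For fixed $n$, the quantity $\Delta_n(F)$ lies in $[0,1]$, is convex in the law of $F$, and is continuous under convergence of finite dimensional distributions.

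\subsection{Long sums}

\begin{lemma}\label{lem:long}
If $Z=Z^{q,L,K}$, then $\sup_h\Delta_n(h[Z])\to0$ as $n\to\infty$, the supremum being over all measurable $h:\X\to\R$.
\end{lemma}

\begin{proof}
Fix $\rr$. For real numbers $c_k$ we claim that
\begin{equation}\label{eq:doob}
\Big\|\max_{j\le n}\Big|\sum_{k=1}^jc_k(1-q\chi_{r_k})\Big|\Big\|_2\le2\sqrt{qLn}\,\max_{k\le n}|c_k|.
\end{equation}
Indeed, distinct integers in one residue class modulo $L$ lie in distinct blocks. Given $\rho$, the variables $1-q\chi_{r_k}$ with $r_k$ in such a class are therefore independent and centered, with variance $q-1$. Doob's inequality in each class and the Cauchy--Schwarz inequality over the $L$ classes give \eqref{eq:doob}.

Applying \eqref{eq:doob} for each fixed point of $\X$, we get
\[
\E\left\|\W_n^{\rr}(h[Z])-\W_n^{\rr}(0[Z])\right\|_\infty\le\frac{2K\sqrt{qLn}}{a_n}.
\]
This bound tends to $0$ and depends on neither $h$ nor $\rr$. It remains to prove that $\W_n^{\rr}(0[Z])\Rightarrow\W$ for each $\rr$.

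Let $J_j=q\sum_{k\le j}\chi_{r_k}$ and $\tau_n(t)=J_{[nt]}/n$. The $r_k$ are distinct and $\xi$ is exchangeable. So, given $\chi$, the sequence $\big(\sum_{k\le j}\chi_{r_k}Y_{r_k}\big)_j$ has the law of $(\xi_1+\cdots+\xi_{J_j})_j$. Thus $\W_n^{\rr}(0[Z])$ has the law of
\[
V_n(\tau_n(t))+\frac{b_n}{a_n}\left(J_{[nt]}-[nt]\right),\qquad0\le t\le1.
\]
By \eqref{eq:doob} with $c_k=1$ and by \eqref{eq:norm}, the second term tends uniformly to $0$ in probability. Also by \eqref{eq:doob}, $\tau_n(t)\to t$ locally uniformly on $[0,\infty)$, in probability. Fact \ref{fact:comp} and \eqref{eq:target} give $V_n\circ\tau_n\Rightarrow\W$ in $D[0,\infty)$. Since $\W$ is almost surely continuous at $1$, the convergence also holds in $D[0,1]$.
\end{proof}

\subsection{Short and intermediate sums}

In the next lemma it is essential that $N$ does not depend on $h$.

\begin{lemma}\label{lem:switch}
Let $q\ge2$ and let $\mathcal H$ be a family of functions on $\X$ whose laws are tight. There are a stationary process $Z$ and $N\in\N$ such that for every $h\in\mathcal H$:
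\begin{itemize}
\item[(a)] $\P(h[Z]_0\ne h)\le3/q$;
\item[(b)] $\Delta_n(h[Z])\to0$ as $n\to\infty$;
\item[(c)] $\Delta_n(h[Z])\le\Delta_n(h)1_{[n\le N]}+5/q$ for all $n$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $N_0=1$. For $j=1,\ldots,q$ we choose $L_j$, $K_j$ and $N_j$, in this order. Take $L_j$ larger than the first $N_{j-1}$ terms of each of $\rr^1,\ldots,\rr^q$. By tightness, take $K_j$ such that $L_j\,m(|h|>K_j)\le1/q$ for all $h\in\mathcal H$. Write $Z^j=Z^{q,L_j,K_j}$.

The interval $[0,L_j)$ meets at most two blocks, so
\begin{equation}\label{eq:agree}
\P\left(h[Z^j]_y=h\circ T^y\text{ for all }0\le y<L_j\right)\ge1-3/q.
\end{equation}
The sequences $\rr^l$ with $l>q$ have total weight $2^{-q}\le1/q$ in $\Delta_n$. Hence
\[
\Delta_n(h[Z^j])\le\Delta_n(h)+4/q\qquad\text{for }n\le N_{j-1}.
\]
By Lemma \ref{lem:long}, choose $N_j>N_{j-1}$ such that for all $h$,
\[
\Delta_n(h[Z^j])\le1/q\qquad\text{for }n>N_j.
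\]

Let the law of $Z$ be the average of the laws of $Z^1,\ldots,Z^q$, and let $N=N_q$. Part (a) follows from \eqref{eq:agree}. Convexity gives $\Delta_n(h[Z])\le\frac1q\sum_j\Delta_n(h[Z^j])$, and (b) follows from Lemma \ref{lem:long}. For each $n$ there is at most one $j$ with $N_{j-1}<n\le N_j$. That index contributes at most $1/q$ to the average, which proves (c).
\end{proof}

\subsection{Concluding the proof of Theorem \ref{thm:general}}

We construct functions $f_j$, and a perturbation $F^j$ of each $f_j$, such that
\begin{equation}\label{eq:induct}
\lim_{n\to\infty}\Delta_n(F^j)=0\quad\text{and}\quad\P(F^j_0\ne f_j)\le3\cdot2^{-j}.
\end{equation}
By Lemma \ref{lem:long} we can start with $f_0=0$ and $F^0=0[Z^{2,1,1}]$.

Given $f_j$ and $F^j$, let $h_p$ be the functions which Lemma \ref{lem:copy} provides for this perturbation. Their laws converge, so they are tight. Apply Lemma \ref{lem:switch} to $\mathcal H=\{h_p:p\in\N\}$ and $q=2^{j+1}$, and obtain $Z$ and $N$. Only now choose $p$, so large that
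\begin{gather}
\Delta_n(h_p)\le\Delta_n(F^j)+2^{-j}\quad\text{for all }n\le\max(N,j),\label{eq:close}\\
m\left(|h_p-f_j|\ge2^{-j}\right)\le4\cdot2^{-j}.\label{eq:cauchy}
\end{gather}
The first condition can be met by continuity of $\Delta_n$, and the second by \eqref{eq:induct} and the portmanteau theorem. Set $f_{j+1}=h_p$ and $F^{j+1}=f_{j+1}[Z]$. Parts (a) and (b) of Lemma \ref{lem:switch} give \eqref{eq:induct} for $j+1$. Part (c) and \eqref{eq:close} give
\begin{equation}\label{eq:uniform}
\Delta_n(F^{j+1})\le\Delta_n(F^j)+4\cdot2^{-j}\qquad\text{for all }n\in\N.
\end{equation}

By \eqref{eq:cauchy} and the Borel--Cantelli lemma, $f_j$ converges almost everywhere to a finite function $f$. For fixed $n$ and $J$, \eqref{eq:close} and \eqref{eq:uniform} yield
\[
\Delta_n(f)=\lim_{j\to\infty}\Delta_n(f_{j+1})\le\limsup_{j\to\infty}\Delta_n(F^j)\le\Delta_n(F^J)+8\cdot2^{-J}.
\]
Letting $n\to\infty$ and then $J\to\infty$ shows that $\Delta_n(f)\to0$. \qed

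\section{Proof of Theorem \ref{thm:gauss}}

Let $I=\{d_0,\ldots,d\}$, where $1\le d_0\le d$, and let $M\in\N$. An \textbf{$(I,M)$-array} $\eta$ consists of sign vectors
\[
\eta_{i,s}=\left(\eta_{i,s}(k)\right)_{0\le k<2^{i-1}}\in\{-1,1\}^{2^{i-1}},\qquad i\in I,\ 1\le s\le M.
\]
We call $\eta_{i,s}$ a row of level $i$. For $g:\Z\to\R$ and $f:\X\to\R$ put
\begin{align*}
Ug(i,s,y)&:=2^{-(i-1)/2}\sum_k\eta_{i,s}(k)g(y+k),\\
U_{i,s}f&:=2^{-(i-1)/2}\sum_k\eta_{i,s}(k)f\circ T^k.
\end{align*}
Let $\mu$ give mass $1/(M|I|)$ to each point of $I\times\{1,\ldots,M\}\times\Z$. We regard $U$ as an operator from $\ell^2(\Z)$ to $L^2(\mu)$, and we write $N=2^{d+2}$.

\begin{proposition}\label{prop:array}
There is an absolute constant $C_0$, and for every $\eps\in(0,1)$ an integer $M_0$, with the following property. Whenever $M\ge M_0(d/|I|)^2$, there is an $(I,M)$-array such that:
\begin{itemize}
\item[(a)] $|\langle Ug,Ug'\rangle-\langle g,g'\rangle|\le\eps\|g\|_2\|g'\|_2$ for all $g,g'\in\ell^2(\Z)$;
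\item[(b)] if $g$ is supported in $[0,N)$ and the mean of $g^2$ over every interval of $2^{d_0}$ integers is at most $1$, then for every set $B$,
\[
\int_B|Ug|^2\,d\mu\le C_0\sqrt{N\mu(B)}+\eps N.
\]
\end{itemize}
\end{proposition}

This is in the spirit of Kashin's theorem \cite{Kas} and of the use of random convolutions to spread out signals \cite{Ro}. The point here is that a bounded number of rows per level suffices when $|I|$ is comparable to $d$. We first deduce Theorem \ref{thm:gauss}, and prove the proposition in Subsection \ref{sub:array}.

\subsection{From bounds in probability to averages of $f^2$}

Fix a system and a measurable $f$. For $L>0$ define
\[
A_j:=2^{-j}\sum_{y=0}^{2^j-1}f^2\circ T^y,\qquad
\mathcal E_j(L):=\int\min\left(\ln(1+A_j),L\right)dm.
\]
If $i\le j$, then $A_j$ is an average of $2^{j-i}$ translates of $A_i$. Concavity gives $0\le\mathcal E_i(L)\le\mathcal E_j(L)\le L$. Moreover, where $A_j\le t$, at most a proportion $1/\lambda$ of these translates exceed $\lambda t$. Integrating, we obtain
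\begin{equation}\label{eq:down}
m(A_i>\lambda t)\le m(A_j>t)+1/\lambda,\qquad i\le j,\quad\lambda,t>0.
\end{equation}

\begin{lemma}\label{lem:boot}
There are absolute constants $\eps,\delta\in(0,1)$ and $C_1$ with the following property. Let $\eta$ be an $(I,M)$-array satisfying (a) and (b) of Proposition \ref{prop:array} with this $\eps$. Suppose that $G\ge1$ and $L>0$ satisfy
\[
m(|U_{i,s}f|>G)\le\delta\ \text{ for all }i,s,\qquad\mathcal E_{d+2}(L)-\mathcal E_{d_0}(L)\le25.
\]
Then
\[
m\left(A_{d+2}>C_1G^2\right)\le m\left(\ln(1+A_{d+2})>L\right)+\tfrac1{10}.
\]
\end{lemma}

\begin{proof}
For $x\in\X$ let
\[
B(x):=\left\{(i,s,y):\ 0\le y<N,\ |U_{i,s}f(T^yx)|>G\right\}.
\]
By Markov's inequality, $\mu(B(x))\le20\delta N$ outside a set of measure $1/20$.

Divide $[0,N)$ into blocks of length $2^{d_0}$ and write $\varphi(u)=\min(\ln(1+u),L)$. Subtract from $\varphi(A_{d+2}(x))$ the average of $\varphi(A_{d_0}(T^yx))$ over the left endpoints $y$ of the blocks. The difference is non-negative and has integral at most $25$. So it is at most $500$ outside a set of measure $1/20$.

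Fix $x$ outside these two sets with $\ln(1+A_{d+2}(x))\le L$. Put $K=(1+A_{d+2}(x))^{1/2}$ and $\kappa=e^{-4008}$. It suffices to show that $K\lesssim G$, and we may assume that $K^2\ge2/\kappa$.

Let $g(y)=f(T^yx)1_{[0,N)}(y)$, so that $\|g\|_2^2\le K^2N$. For a block $J$ put
\[
\rho_J:=K^{-2}\Big(1+2^{-d_0}\sum_{y\in J}g(y)^2\Big).
\]
The average of $\rho_J$ is $1$, and the average of $\ln\rho_J$ is at least $-500$. Hence the negative part of $\ln\rho_J$ has average at most $501$. Each of the inequalities $\rho_J>8$ and $\rho_J<\kappa$ therefore holds for at most one eighth of the blocks. Consequently, at least a quarter of all blocks lie in $[N/4,3N/4)$ and satisfy $\kappa\le\rho_J\le8$. Let $g'$ equal $g$ on these blocks and $0$ elsewhere. Then
\[
\langle g,g'\rangle=\|g'\|_2^2\ge(\kappa K^2-1)N/4\ge\kappa K^2N/8,
\]
and $g'/(4K)$ satisfies the hypothesis of Proposition \ref{prop:array}(b).

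The function $Ug'$ vanishes unless $N/8\le y<3N/4$. For such $y$ we have $Ug(i,s,y)=U_{i,s}f(T^yx)$, which is bounded by $G$ off $B(x)$. By part (a), both $Ug$ and $Ug'$ have norm at most $K\sqrt{2N}$. We bound $\langle Ug,Ug'\rangle$ from below using (a), and from above by splitting the integral over $B(x)$ and its complement:
\[
\left(\frac\kappa8-\eps\right)K^2N\le\langle Ug,Ug'\rangle
\le4\sqrt2K^2N\left(C_0\sqrt{20\delta}+\eps\right)^{1/2}+\sqrt2\,GKN.
\]
For small enough absolute $\eps$ and $\delta$, this gives $\kappa K/16\le\sqrt2\,G$.
\end{proof}

\subsection{The sampling sequence}

Fix $\eps$ and $\delta$ from Lemma \ref{lem:boot}. All arrays in this subsection are those given by Proposition \ref{prop:array} for this $\eps$. In particular $M_0$ is an absolute constant.

To \textbf{append} a finite set $F$ of non-negative integers to a finite increasing sequence means to translate $F$ to the right of all the existing terms and add its elements in increasing order. To append a sign vector $\eta$ means to append $\{k:\eta(k)=1\}$ and then $\{k:\eta(k)=-1\}$.

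We build $\rr$ in stages indexed by $D=16,16^2,16^3,\ldots$. At stage $D$ we append the following, in this order.
\begin{enumerate}
\item For $i=D,\ldots,2D-1$, the rows of an $(\{i\},M_0i^2)$-array.
\item The rows of a $(\{3D,\ldots,6D\},4M_0)$-array, by increasing level.
\item The $2^{12D}$ sign vectors of length $2^{3D}$ given by Fact \ref{fact:four}.
\item A set $F_D$ with $2^{16D}$ elements, which for now is arbitrary.
\end{enumerate}
There are $O(2^D)$ terms before stage $D$. Once the rows of level $i$ have been appended, there are $O(i^22^i)$ terms in part (1), and $O(2^i)$ terms in part (2). There are $O(2^{15D})$ terms after part (3), and $O(2^{16D})$ after part (4).

\begin{proof}[Proof of Theorem \ref{thm:gauss}(a)]
Suppose that $S_n^{\rr}(f)/\sqrt n$ is tight. Constants in this proof may depend on $f$. The sum of $f\circ T^k$ over an appended set has the law of a difference of two partial sums along $\rr$. Hence the family of functions
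\begin{equation}\label{eq:tight}
\frac1{\sqrt{n(\eta)}}\sum_k\eta(k)f\circ T^k
\end{equation}
is tight, where $\eta$ ranges over all appended sign vectors and $n(\eta)$ is the number of terms just after $\eta$ has been appended. We prove three successively better bounds on $A_j$.

\emph{An exponential bound.} Fix $x$, choose $\eta$ uniformly from the list in part (3), and let $X=\sum_k\eta(k)f(T^kx)$. Then $\E X^2=2^{3D}A_{3D}(x)$ and $\E X^4\le3(\E X^2)^2$. By the Paley--Zygmund inequality, $X^2\ge\frac12\E X^2$ with probability at least $1/12$. Integrating over $x$ and using \eqref{eq:tight},
\[
m\left(A_{3D}>2^{15D}\right)\le12\max_\eta m\Big(\Big|\sum_k\eta(k)f\circ T^k\Big|^2>2^{18D-1}\Big)\xrightarrow[D\to\infty]{}0.
\]
Since $\ln(1+2^{16D})\le12D$, inequality \eqref{eq:down} with $\lambda=2^D$ gives
\begin{equation}\label{eq:exp}
\max_{j\le3D}m\left(\ln(1+A_j)>12D\right)\xrightarrow[D\to\infty]{}0.
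\end{equation}

\emph{A polynomial bound.} Put $L=12D$. We have
\[
\sum_{i=D}^{2D-1}\left(\mathcal E_{i+2}(L)-\mathcal E_i(L)\right)\le2L,
\]
so for some $i$ the summand is at most $24$. Apply Lemma \ref{lem:boot} to the array of level $i$ in part (1). By \eqref{eq:tight} we can take $G=O(D)$. Together with \eqref{eq:exp}, this gives $m(A_{i+2}>CD^2)\le\frac1{10}+o(1)$ for a constant $C$. For $D/16<j\le D$, use \eqref{eq:down} to pass from $A_{i+2}$ to $A_j$, with $\lambda=j^3/(CD^2)$. We conclude that
\begin{equation}\label{eq:poly}
m\left(A_j>j^3\right)\le\tfrac15\qquad\text{for all large }j.
\end{equation}

\emph{A constant bound.} Let $R$ be large and put $L=25R$. Consider the $R+1$ stages with $16^R\le D\le16^{2R}$. The intervals $[3D,6D+2]$ are disjoint, so one of these stages satisfies
\[
\mathcal E_{6D+2}(L)-\mathcal E_{3D}(L)\le25.
\]
Also $\ln\left(1+(6D+2)^3\right)\le L$. Apply Lemma \ref{lem:boot} to the array in part (2) of this stage. By \eqref{eq:tight} we can take $G$ independent of $D$. Using \eqref{eq:poly}, we get
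\[
m\left(A_{6D+2}>C_1G^2\right)\le\tfrac15+\tfrac1{10}.
\]
This holds for infinitely many $D$. By the ergodic theorem, $A_j\to\int f^2dm\in[0,\infty]$ almost everywhere. Therefore $\int f^2dm\le C_1G^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gauss}(b)]
Let the system be rigid along $(q_k)$, and take $F_D=\{q_k:1\le k\le2^{16D}\}$. Suppose that $S_n^{\rr}(f)/\sqrt n$ is tight. The preceding proof shows that $f\in L^2(m)$, so
\[
\frac1{|F_D|}\sum_{y\in F_D}f\circ T^y\xrightarrow[D\to\infty]{}f\quad\text{in }L^2(m).
\]
There are $O(|F_D|)$ terms at the end of stage $D$. Tightness thus implies that the same averages tend to $0$ in probability. Hence $f=0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:array}}\label{sub:array}

We begin with Gaussian kernels on cyclic groups. The frequencies at all levels will be arranged in one binary tree. A set of frequencies which forms a rooted subtree can then be specified at a bounded cost per vertex, and this is what allows $M$ to be bounded.

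Let $\TT=\{(i,\theta):0\le i\le d,\ 0\le\theta<2^i\}$. The vertex $(i,\theta)$ has level $i$, its parent is $(i-1,[\theta/2])$, and the root is $(0,0)$. A \textbf{rooted subtree} contains the root and the parent of each of its other vertices. The number of rooted subtrees with $n$ vertices is at most the $n$th Catalan number, hence at most $4^n$.

Let $\mathcal V$ be the set of families $v=(v_i)_{i\in I}$ of functions $v_i:\Z/2^i\Z\to\C$ such that, for each $i\in I$,
\[
v_i(y)=\sum_{\theta=0}^{2^i-1}\hat v(i,\theta)\ee(\theta y/2^i)\quad\text{with}\quad\sum_\theta|\hat v(i,\theta)|^2\le1.
\]
Set $w_v=1$ at the root. At any other vertex $p$, let $w_v(p)$ be the maximum of $|\hat v(p')|^2$ over the descendants $p'$ of $p$ with level in $I$, where $p$ counts as its own descendant. Put
\[
\Sigma(v):=\sum_{p\in\TT}w_v(p).
\]

Let $\nu$ be the probability measure giving mass $2^{-i}/(M|I|)$ to each triple $(i,s,y)$ with $i\in I$, $1\le s\le M$ and $y\in\Z/2^i\Z$. For complex kernels $\zeta=(\zeta_{i,s}(k))$, $k\in\Z/2^i\Z$, define
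\begin{align*}
\zeta\star v(i,s,y)&:=2^{-i/2}\sum_k\zeta_{i,s}(k)v_i(y+k),\\
Q(\zeta)&:=\sup_{v\in\mathcal V}\ \frac1{\Sigma(v)}\inf\left\{\|\zeta\star v-u\|_{L^2(\nu)}^2:\ \|u\|_{L^4(\nu)}\le e^2\right\}.
\end{align*}
The function $Q$ is convex, as the squared distance to a convex set is convex.

\begin{lemma}\label{lem:tree}
If the $\zeta_{i,s}(k)$ are independent standard complex Gaussian variables, then $\E Q(\zeta)\lesssim\dfrac{\ln(2M)}{M|I|}$.
\end{lemma}

\begin{proof}
The variables $\Gamma_s(i,\theta)=2^{-i/2}\sum_k\zeta_{i,s}(k)\ee(\theta k/2^i)$ are again independent standard complex Gaussians. The Fourier coefficients of $\zeta\star v$ in the variable $y$ are $\Gamma_s(p)\hat v(p)$.

\emph{Step 1: codes.} Consider rooted subtrees $\TT_0\subseteq\cdots\subseteq\TT_l$. Let $\Lambda_j$ be the set of vertices of $\TT_j\setminus\TT_{j-1}$ with level in $I$, where $\TT_{-1}=\emptyset$. A \textbf{code} $c$ is such a chain together with labels
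\[
\lambda(p)\in2^{-j}M^{-1/2}(\Z+\ii\Z),\qquad|\lambda(p)|\le2^{-j}\qquad(p\in\Lambda_j,\ 0\le j\le l).
\]
We require that $B_c(i)\le1$ for all $i\in I$, where $B_c(i)$ is the sum of $|\lambda(p)|^2$ over the labelled vertices of level $i$. The size of $c$ is $|c|=\sum_j|\TT_j|$.

There are at most $(72M)^n$ codes of size $n$. Indeed, there are at most $2^n$ choices for the list of sizes $|\TT_j|$, then at most $4^n$ for the trees, and at most $(9M)^n$ for the labels. Let $c^-$ be the code obtained by deleting the last tree and the labels on $\Lambda_l$. For $l=0$ this is the empty code, for which $B_\emptyset=0$.

\emph{Step 2: an $L^4$-bounded function for each code.} Put
\[
\Phi_c(u):=\int e^{-8B_c(i)}\left(1+|u|^4\right)d\nu.
\]
We define inductively a random function $u_c$ with $\Phi_c(u_c)\le1$, which depends only on the $\Gamma_s(p)$ with $p\in\TT_l$. In particular $\|u_c\|_4\le e^2$. We start with $u_\emptyset=0$.

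Let $\Gamma_c=(\Gamma_s(p))_{p\in\Lambda_l,\,s\le M}$. This vector is independent of $u:=u_{c^-}$, on which we condition. For a complex vector $z$ with the same index set, put
\[
L_cz(i,s,y):=\sum_{\theta:\,(i,\theta)\in\Lambda_l}z_s(i,\theta)\lambda(i,\theta)\ee(\theta y/2^i)
\]
and $\psi(z):=\Phi_c(u+L_cz)-\Phi_c(u)$. The function $\psi$ is convex and vanishes at $0$, so its even part is non-negative. By Markov's inequality, this even part is at most $2\E\psi(\Gamma_c)$ on a symmetric set of Gaussian measure at least $1/2$. For $z$ in that set, one of $\psi(z)$ and $\psi(-z)$ obeys the same bound. Hence $\psi(\Gamma_c)\le2\E\psi(\Gamma_c)$ with probability at least $1/4$.

At each point $(i,s,y)$, the variable $L_c\Gamma_c$ is a complex Gaussian with second moment $b=B_c(i)-B_{c^-}(i)\le1$. Thus $\E|u+L_c\Gamma_c|^4=|u|^4+4b|u|^2+2b^2$, and
\begin{align*}
\Phi_c(u)+2\E\psi(\Gamma_c)&=\int e^{-8B_c}\left(1+|u|^4+8b|u|^2+4b^2\right)d\nu\\
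&\le\int e^{-8B_c}(1+8b)\left(1+|u|^4\right)d\nu\le\Phi_{c^-}(u)\le1.
\end{align*}
So the closed convex set $\{z:\Phi_c(u+L_cz)\le1\}$ has Gaussian measure at least $1/4$. Let $z_c$ be its point nearest to $\Gamma_c$ in the Euclidean norm, and define $u_c=u+L_cz_c$. If $\Lambda_l$ is empty, this just means that $u_c=u$.

\emph{Step 3: a union bound.} Let $R_c=|\Gamma_c-z_c|^2$ and $R_c'=|\Gamma_c|^2/M$. Fact \ref{fact:conc} gives $\E e^{R_c/2}\le4$, and
\[
\E e^{R'_c/2}=\left(1-\tfrac1{2M}\right)^{-M|\Lambda_l|}\le2^{|c|}.
\]
By the Cauchy--Schwarz inequality, $\E e^{(R_c+R_c')/4}\le3^{|c|}$. Let $R^*$ be the supremum of $(R_c+R_c')/|c|$ over all non-empty codes. Then
\[
\P(R^*>t)\le\sum_{n\ge1}\left(216Me^{-t/4}\right)^n,\qquad\text{so}\qquad\E R^*\lesssim\ln(2M).
\]

\emph{Step 4: coding a given $v$.} The sets $\TT_j=\{p:w_v(p)>4^{-j-1}\}$ are rooted subtrees, and $|\hat v(p)|\le2^{-j}$ for $p\in\Lambda_j$. Obtain $\lambda(p)$ by rounding the real and imaginary parts of $\hat v(p)$ towards zero, to multiples of $2^{-j}M^{-1/2}$. Then
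\[
|\lambda(p)|\le|\hat v(p)|\quad\text{and}\quad|\hat v(p)-\lambda(p)|^2\le2\cdot4^{-j}/M.
\]
The trees $\TT_0,\ldots,\TT_j$ with these labels form a code $c_j$. Take $l$ so large that $\TT_l$ contains the support of $w_v$.

We have $u_{c_l}=\sum_{j\le l}L_{c_j}z_{c_j}$. At $p\in\Lambda_j$, the Fourier coefficient of $\zeta\star v-u_{c_l}$ is therefore
\[
\Gamma_s(p)\left(\hat v(p)-\lambda(p)\right)+\left(\Gamma_s(p)-(z_{c_j})_s(p)\right)\lambda(p),
\]
and the coefficients outside $\TT_l$ vanish. By Parseval's identity,
\begin{align*}
M|I|\,\|\zeta\star v-u_{c_l}\|_2^2&\le4\sum_{j\le l}4^{-j}\left(R_{c_j}+R'_{c_j}\right)
\le4R^*\sum_{j\le l}4^{-j}\sum_{j'\le j}|\TT_{j'}|\\
&\lesssim R^*\sum_{j\ge0}4^{-j}|\TT_j|\lesssim R^*\,\Sigma(v).
\end{align*}
Hence $Q(\zeta)\lesssim R^*/(M|I|)$, and Step 3 completes the proof.
\end{proof}

The next lemma shows that the windows of a single function on $\Z$ have, on average, bounded weight at each level of the tree.

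\begin{lemma}\label{lem:max}
Let $g$ be as in Proposition \ref{prop:array}(b). For $x\in\Z$ define $v^x\in\mathcal V$ by $v_i^x(y)=g(x+y)$, $0\le y<2^i$. Then
\[
\sum_{|x|<N}\Sigma(v^x)\lesssim dN.
\]
\end{lemma}

\begin{proof}
Fix a level $1\le j\le d$, and let $J_\theta=[\theta2^{-j},(\theta+1)2^{-j})$. Put
\[
P_x(t):=2^{-j}\sum_{y=0}^{2^j-1}g(x+y)\ee(-ty),\qquad h_\theta(x):=\sup_{t\in J_\theta}|P_x(t)|.
\]
As in Gallagher's proof of the large sieve \cite{Ga}, we use
\[
h_\theta(x)^2\le2^j\int_{J_\theta}|P_x|^2dt+2\int_{J_\theta}|P_x||P_x'|dt.
\]
Sum over $\theta$, and apply Parseval's identity and $\|P_x'\|_2\le2\pi2^j\|P_x\|_2$. This gives $\sum_\theta h_\theta(x)^2\lesssim2^{-j}\sum_{0\le y<2^j}g(x+y)^2$. Hence
\begin{equation}\label{eq:sieve}
\sum_{x\in\Z}\sum_\theta h_\theta(x)^2\lesssim\|g\|_2^2\le N.
\end{equation}

If $(i,\theta')$ is a descendant of $(j,\theta)$, then $\theta'2^{-i}\in J_\theta$. Splitting the sum which defines $\widehat{v^x}(i,\theta')$ into blocks of length $2^j$, we obtain
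\[
w_{v^x}(j,\theta)^{1/2}\le\sup_{n\ge1}\frac1n\sum_{k=0}^{n-1}h_\theta(x+k2^j).
\]
The Hardy--Littlewood maximal inequality in $\ell^2$, applied on each residue class modulo $2^j$, gives $\sum_xw_{v^x}(j,\theta)\lesssim\sum_xh_\theta(x)^2$. By \eqref{eq:sieve}, each of the $d$ levels contributes $O(N)$ to the sum in the lemma. The root contributes at most $2N$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:array}]
Take $\zeta$ as in Lemma \ref{lem:tree}. Let $\eta_{i,s}(k)$ be the sign of $\mathrm{Re}\,\zeta_{i,s}(k)$ for $0\le k<2^{i-1}$, and extend it by zero to $\Z/2^i\Z$. We show that, for large $M_0$, each of (a) and (b) holds with probability at least $3/4$.

(a) The operator $U^*U$ has Fourier multiplier
\[
\phi(t)=\frac1{M|I|}\sum_{i,s}2^{1-i}\Big|\sum_k\eta_{i,s}(k)\ee(kt)\Big|^2.
\]
For fixed $t$ the summands are independent and have mean $1$. By Hoeffding's inequality, each exceeds $u$ with probability at most $4e^{-u/4}$. Since $M|I|\ge M_0d$, Bernstein's inequality gives
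\[
\P\left(|\phi(t)-1|>\eps/2\right)\le2e^{-c\eps^2M_0d}
\]
with an absolute $c>0$. Now $\phi$ is a trigonometric polynomial of degree less than $2^d$ which is bounded by $2^d$. So $|\phi'|\le2\pi4^d$. A union bound over a grid of $O(4^d/\eps)$ points shows that $\|\phi-1\|_\infty\le\eps$ with probability at least $3/4$, once $M_0$ is large in terms of $\eps$. This implies (a).

(b) We have $\E(\zeta\mid\eta)=\eta/\sqrt\pi$. By Jensen's inequality and Lemma \ref{lem:tree},
\[
\E Q\left(\eta/\sqrt\pi\right)\le\E Q(\zeta)\lesssim\frac1{\sqrt M\,|I|}\le\frac1{\sqrt{M_0}\,d}.
\]
So $Q(\eta/\sqrt\pi)\lesssim1/(\sqrt{M_0}\,d)$ with probability at least $3/4$. Assume that this event occurs. By the definition of $Q$ and H\"older's inequality, every $v\in\mathcal V$ and every set $E$ satisfy
\begin{equation}\label{eq:ui}
\int_E|\eta\star v|^2d\nu\lesssim\nu(E)^{1/2}+\frac{\Sigma(v)}{\sqrt{M_0}\,d}.
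\end{equation}

Given $g$ and $B$, let $v^x$ be as in Lemma \ref{lem:max} and put
\[
E_x:=\left\{(i,s,y):\ 0\le y<2^{i-1},\ (i,s,x+y)\in B\right\}.
\]
Then $\sum_x\nu(E_x)=\mu(B)/2$. For $0\le y<2^{i-1}$ the cyclic convolution does not wrap around, so $Ug(i,s,x+y)=\sqrt2\,\eta\star v^x(i,s,y)$. Also $v^x=0$ when $|x|\ge N$. Therefore
\[
\int_B|Ug|^2d\mu=4\sum_{|x|<N}\int_{E_x}|\eta\star v^x|^2d\nu\lesssim\sqrt{N\mu(B)}+\frac N{\sqrt{M_0}},
\]
by \eqref{eq:ui}, the Cauchy--Schwarz inequality and Lemma \ref{lem:max}. For large $M_0$ this is (b).
\end{proof}

\section{Proof of Theorem \ref{thm:class}}

Write $\xi_k=\W(k)-\W(k-1)$. Self-similarity gives $\W(0)=0$. The fixed discontinuities of $\W$ form a countable subset of $(0,\infty)$ which is invariant under all dilations, so there are none. Thus $\W$ is continuous in probability.

Assume (iii), and take $a_n=n^H$ and $b_n=0$. Then \eqref{eq:norm} holds. Moreover $V_n$ has the law of $(\W([nt]/n))_{t\ge0}$, so \eqref{eq:target} holds by Fact \ref{fact:comp}. Theorem \ref{thm:general} now gives (i). Clearly (i) implies (ii).

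Assume (ii). Suppose that $H\le1/2$, and let $f$ simulate $\W$ along the sequence of Theorem \ref{thm:gauss}(b). Then $S_n^{\rr}(f)/\sqrt n$ is tight. So $f=0$ and $\W=0$, which is a contradiction. Hence $H>1/2$.

It remains to prove exchangeability. Suppose that $f$ simulates $\W$ along $\rr$, and put
\[
X_{n,u}:=n^{-H}\left(S^{\rr}_{un}(f)-S^{\rr}_{(u-1)n}(f)\right).
\]
For each $R\in\N$, convergence at time $Rn$ and self-similarity give
\begin{equation}\label{eq:blocks}
(X_{n,1},\ldots,X_{n,R})\Rightarrow(\xi_1,\ldots,\xi_R).
\end{equation}
Taking $r_k=k-1$ shows that $\xi$ is stationary.

Now list all finite tuples $u_1<\cdots<u_l$ of positive integers, each infinitely often. Starting from one term, build an increasing sequence $\rr$ with one stage for each entry of the list. If there are $n$ terms at the start of a stage, extend the sequence arbitrarily to $u_ln$ terms, and divide these into consecutive groups of $n$ terms. Then append the union of the groups numbered $u_1,\ldots,u_l$, using a single translation. Since $T$ preserves $m$, the vectors
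\[
(X_{n,u_1},\ldots,X_{n,u_l})\quad\text{and}\quad(X_{n,u_l+1},\ldots,X_{n,u_l+l})
\]
have the same law, for every $f$. Choose $f$ which simulates $\W$ along this $\rr$. By \eqref{eq:blocks} and stationarity, $(\xi_{u_1},\ldots,\xi_{u_l})$ has the law of $(\xi_1,\ldots,\xi_l)$. Fact \ref{fact:rn} shows that $\xi$ is exchangeable. \qed

\section{Appendix}

We state here the known results quoted above.

\begin{fact}[Rokhlin's lemma for endomorphisms, see \cite{AC}]\label{fact:rokhlin}
Let $(\X,\B,m,T)$ be aperiodic, $R\in\N$ and $\eps>0$. There is $B\in\B$ such that $B,T^{-1}B,\ldots,T^{-(R-1)}B$ are disjoint and their union has measure at least $1-\eps$.
\end{fact}

\begin{fact}[A consequence of Lyapunov's convexity theorem]\label{fact:lyapunov}
Let $\nu_1,\ldots,\nu_n$ be finite non-atomic measures on a measurable space $B$, and let $(p_j)$ be a finite probability vector. There is a measurable partition $(B_j)$ of $B$ with $\nu_k(B_j)=p_j\nu_k(B)$ for all $j$ and $k$.
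\end{fact}

\begin{fact}[{\cite[Theorem 13.2.2]{Wh}}]\label{fact:comp}
Let $x_n\to x$ in $D[0,\infty)$. Let $\tau_n$ be non-negative, non-decreasing c\`adl\`ag functions which converge locally uniformly to the identity. Then $x_n\circ\tau_n\to x$ in $D[0,\infty)$.
\end{fact}

\begin{fact}[See \cite{Jo}]\label{fact:four}
For every $j\ge1$ there is a list of $2^{4j}$ sign vectors of length $2^j$ such that, for a uniformly chosen entry, any set of at most four coordinates consists of independent uniform signs.
\end{fact}

To obtain the list, evaluate the polynomials of degree at most $3$ over $\mathbb F_{2^j}$ at all points of the field, and apply a non-trivial additive character.

\begin{fact}[Gaussian concentration, \cite{Ma}]\label{fact:conc}
Let $\Gamma$ be a vector of independent standard complex Gaussian variables, so that each real coordinate has variance $1/2$. For every closed set $E$,
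\[
\E\exp\left(\tfrac12\,\mathrm{dist}(\Gamma,E)^2\right)\le\frac1{\P(\Gamma\in E)}.
\]
\end{fact}

\begin{fact}[{Ryll-Nardzewski, \cite[Theorem 11.10]{Ka}}]\label{fact:rn}
An infinite sequence $(\xi_k)$ of real random variables is exchangeable if $(\xi_{u_1},\ldots,\xi_{u_l})$ has the law of $(\xi_1,\ldots,\xi_l)$ whenever $u_1<\cdots<u_l$.
\end{fact}

\end{document}
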